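\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[A short proof of rank 1 behaviour]{A short proof of rank 1 behaviour
for groups of positive deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Button's theorems on rank 1 phenomena and bounded
generation for groups of positive deficiency and subgroups of 1-relator
groups. The central case, that of an ascending HNN extension of a free group,
is treated by a single argument using only textbook algebra.
\end{abstract}

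\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Lattices in simple Lie groups of real rank 1 tend to have many quasimorphisms
and many finite quotients, whereas lattices of higher rank tend to have few.
Farb, Lubotzky and Minsky \cite{flm} looked for features of the first kind,
or rank 1 phenomena, in mapping class groups. Button \cite{bu} did the same
for groups of {\bf positive deficiency}, meaning those having a finite
presentation with fewer relators than generators, and for subgroups of
1-relator groups. The purpose of this paper is to give a simpler proof of his
main results. We keep his terminology.

\begin{defn}
Let $G$ be a finitely generated group. It has {\bf rank 1 bounded cohomology
behaviour} if $H^2_b(H,\R)$ is infinite dimensional for some finite index
subgroup $H$.

It has {\bf rank 1 pro-prime behaviour} if, for some prime $p$ and some
finite index subgroup $H$, the pro-$p$ completion $H_{\hat p}$ fails to be
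$p$-adic analytic. Equivalently (see \cite{ddms}), there is no bound on the
number of topological generators needed by the open subgroups of
$H_{\hat p}$. If such an $H$ can be found for each prime $p$ then $G$ has
{\bf rank 1 pro-$p$ behaviour}.
\end{defn}

Given an injective endomorphism $\theta$ of a group $A$, the {\bf ascending
HNN extension} with {\bf base} $A$ is
\[A*_\theta=\langle A,t\,|\,tat^{-1}=\theta(a)\mbox{ for }a\in A\rangle.\]
It is {\bf strictly ascending} when $\theta(A)\neq A$. Taking $A=\Z$ gives
the soluble Baumslag--Solitar groups $BS(1,n)$, where $n\neq0$. The following
three statements are Theorems 1.7 and 1.8 and Corollaries 1.10 and 1.11 of
\cite{bu}.

\begin{thm}\label{intdef} (see Theorem \ref{posdef})
Every group $G$ of positive deficiency satisfies one of the following:\\
$\bullet$ $G$ is $\Z$ or some $BS(1,n)$;\\
$\bullet$ $G$ has rank 1 bounded cohomology behaviour or rank 1 pro-prime
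behaviour;\\
$\bullet$ $G$ is a strictly ascending HNN extension whose base is finitely
generated but not of type $FP_2$.
\end{thm}

We call a group of positive deficiency {\bf exceptional} if it is as in the
third case. A conjecture of Bieri \cite{bi} predicts that there are none.

\begin{thm}\label{intrel} (see Theorem \ref{onerel})
Every finitely generated subgroup $H$ of a 1-relator group satisfies one of
the following:\\
$\bullet$ $H$ is cyclic, $C_2*C_2$ or some $BS(1,n)$;\\
$\bullet$ $H$ has rank 1 bounded cohomology behaviour or rank 1 pro-prime
behaviour.
\end{thm}

A group is {\bf boundedly generated} if it is the setwise product of finitely
many cyclic subgroups.

\begin{cor} (see Corollaries \ref{bgdef} and \ref{bgrel})
The boundedly generated non-exceptional groups of positive deficiency are
$\Z$ and the groups $BS(1,n)$. A subgroup of a 1-relator group is boundedly
generated if and only if it is cyclic, $C_2*C_2$ or some $BS(1,n)$.
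\end{cor}

Earlier results on splittings and cohomological dimension, which we quote as
in \cite{bu}, reduce all of this to the groups $F_r*_\theta$ with $F_r$ free
of rank $r\geqslant2$. These groups are the main difficulty, and Button
treats them in four cases: $\theta$ is an automorphism, or the group is
hyperbolic, or it contains $\Z\times\Z$, or it contains $BS(1,d)$ with
$|d|\geqslant2$. That the list is complete is a theorem of Mutanguha
\cite{mu}. The third case rests on a largeness theorem from \cite{bu08}. The
fourth needs a theorem on primitive elements, Reidemeister--Schreier
rewriting and the residual finiteness theorem of Borisov and Sapir
\cite{bs05}. A theorem of Zelmanov is then used to pass from homology to
pro-$p$ completions.

Recently Nyberg-Brodda \cite{nb} showed that $F_r*_\theta$ virtually surjects
to a non-elementary hyperbolic group. This gives a second proof, along with
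a stronger conclusion on bounded cohomology which we do not recover. His
argument again uses \cite{mu} and \cite{bu08}. It also uses Louder's theorem
on adjoining roots \cite{lo} and the virtual residual $p$-finiteness proved
in \cite{bs09}.

We prove the following with no division into cases and without assuming any
of these theorems. Here and below $d_p(H)=\dim H_1(H,\F_p)$.

\begin{thm}\label{intmain} (see Theorem \ref{main})
For $r\geqslant2$, every ascending HNN extension of $F_r$ has a finite index
subgroup $H$ with $d_p(H)\geqslant3$ for some prime $p$. Consequently it has
rank 1 pro-prime behaviour and is not boundedly generated.
\end{thm}

This is \cite[Theorem 5.6]{bu} without its hypothesis that the group is not
hyperbolic, so it also covers the case left open at the end of Section 5
there. The idea is to map a finite index subgroup onto $Q\times\Z$, where $Q$
is finite and not metabelian. Such a $Q$ has a non-cyclic Sylow subgroup $S$,
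and $H$ is the preimage of $S\times\Z$. To find $Q$ we follow the strategy of
\cite{bs05}, but we replace its main technical step by the fact that a
nilpotent element $D$ in an algebra of dimension $e$ satisfies $D^e=0$.

Section 2 records what we need about bounded cohomology. In Section 3 the
five term exact sequence takes the place of Zelmanov's theorem. Section 4
proves Theorem \ref{intmain} and ends by showing that the prime can be chosen
at will. Sections 5 and 6 deduce the results on positive deficiency and on
1-relator groups respectively.

\section{Bounded cohomology}

A {\bf homogeneous quasimorphism} on $G$ is a function $f:G\to\R$ for which
$f(gh)-f(g)-f(h)$ is bounded and $f(g^j)=jf(g)$ for all $j\in\Z$. These form
a vector space $Q_h(G)$, and $Q_h(G)/H^1(G,\R)$ is the kernel of the
comparison map $H^2_b(G,\R)\to H^2(G,\R)$ (see \cite{fr}). Thus a finitely
generated group with $\dim Q_h(G)=\infty$ has $\dim H^2_b(G,\R)=\infty$, and
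for finitely presented groups the converse holds too.

\begin{prop}\label{split} (compare \cite[Section 2]{bu})
Let $G$ be a finitely presented group which surjects to $\Z$. Then
$\dim Q_h(G)=\infty$ or $G$ is an ascending HNN extension with finitely
generated base.
\end{prop}
\begin{proof}
Bieri and Strebel \cite{bist} showed that any such $G$ is an HNN extension
with finitely generated base. If one of the two associated subgroups is the
whole base then the extension is ascending, after inverting the stable letter
if need be. An HNN extension in which both are proper has infinite
dimensional second bounded cohomology, by Fujiwara \cite[Theorem 1.2]{fu}.
\end{proof}

We will twice use the cyclic covers of $G=A*_\theta$. For any $m\geqslant1$,
the kernel of the map $G\to\Z$ which kills $A$ and sends $t$ to $1$ is the
increasing union of the subgroups $t^{-mj}At^{mj}$ for $j\geqslant0$. Hence
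\begin{equation}\label{cover}
\langle A,t^m\rangle=\Big(\bigcup_{j\geqslant0}t^{-mj}At^{mj}\Big)
\rtimes\langle t^m\rangle,
\end{equation}
and this subgroup has index $m$ in $G$.

\section{Pro-$p$ completions}

The next lemma is obtained in \cite[Sections 3 and 6]{bu} from
Golod--Shafarevich theory, following Lubotzky \cite{lu}. We use instead the
homological count that Shalen and Wagreich \cite{sw} applied to 3-manifolds.

\begin{lemma}\label{three}
Suppose that $G$ has positive deficiency and that $H$ is a finite index
subgroup with $d_p(H)\geqslant3$. Then $H_{\hat p}$ is not $p$-adic analytic
and $G$ is not boundedly generated.
\end{lemma}
\begin{proof}
All homology is taken over $\F_p$. Put $d=d_p(H)$. By passing to a cover of a
presentation complex for $G$, we see that $H$ is the fundamental group of a
finite 2-complex $Y$ with $\chi(Y)\leqslant0$. Therefore
$\dim H_2(H)\leqslant\dim H_2(Y)\leqslant d-1$. Let $L=H'H^p$. Then
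$H/L\cong C_p^d$, so $\dim H_2(H/L)=d(d+1)/2$ by the K\"unneth formula. The
exact sequence $H_2(H)\to H_2(H/L)\to H_1(L)_{H/L}$ now gives
\[d_p(L)\geqslant\frac{d(d+1)}2-(d-1)=d+\frac{(d-1)(d-2)}2>d.\]
We may repeat this with $L$ in place of $H$. Setting $L_0=H$ and
$L_{j+1}=L_j'L_j^p$, we obtain normal subgroups of $p$-power index in $H$
such that $L_j/L_{j+1}$ is elementary abelian of rank at least $j+3$. The
preimage of $L_j/L_{j+1}$ under $H_{\hat p}\to H/L_{j+1}$ is an open subgroup
needing at least $j+3$ generators, which proves the first claim.

Now suppose that $G$ is a product of $M$ cyclic subgroups and let $i=[G:H]$.
For any $e\geqslant1$, the $e$th powers in $G$ generate a normal subgroup of
index at most $e^M$. When $e=i!\,p^j$ this subgroup lies in $L_j$. Thus
$p^{j^2/2}\leqslant[G:L_j]\leqslant(i!\,p^j)^M$, which is false for large $j$.
\end{proof}

\section{Ascending HNN extensions of free groups}

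Borisov and Sapir \cite{bs05} obtain finite quotients of $F_r*_\theta$ from
periodic points of polynomial maps. The next two statements are essentially
theirs, as are the ideal $I$ and the use of adjugate matrices below. Their
proof goes through an algebraic dependence between iterates and an estimate
in the local ring at each zero of $I$. The simplification here is that
knowing the codimension of $I$ makes both steps unnecessary.

\begin{lemma}\label{periodic}
Let $f_1,\ldots,f_N,D\in R=\F_p[x_1,\ldots,x_N]$ and let $\Phi$ be the
polynomial map $(f_1,\ldots,f_N)$. Suppose that $D\circ\Phi^N$ is not the
zero polynomial. Then there are a finite extension $k$ of $\F_p$, a point
$a\in k^N$ and $m\geqslant1$ such that $\Phi^m(a)=a$ and $D(a)\neq0$.
\end{lemma}
\begin{proof}
Choose a power $q$ of $p$ exceeding the degrees of $f_1,\ldots,f_N$ and of
$D\circ\Phi^N$. Let $I$ be the ideal generated by the polynomials
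$g_i=x_i^q-f_i$. In multi-index notation, consider the products
$x^\alpha g^\beta$ with $0\leqslant\alpha_i<q$ and $\beta_i\geqslant0$. Each
is $x^{\alpha+q\beta}$ plus terms of lower total degree, and every monomial
occurs exactly once as $x^{\alpha+q\beta}$. So these products form a basis of
$R$. Those with $\beta\neq0$ span $I$, so the $x^\alpha$ form a basis of
$R/I$. In particular
\[\dim R/I=q^N\qquad\mbox{and}\qquad D\circ\Phi^N\notin I.\]

Any $h\in R$ satisfies $h^q=h(x_1^q,\ldots,x_N^q)\equiv h\circ\Phi$ modulo
$I$, so by induction
\begin{equation}\label{frob}
h^{q^j}\equiv h\circ\Phi^j\pmod I\qquad\mbox{for all }j\geqslant0.
\end{equation}
Hence $D^{q^N}\neq0$ in $R/I$. A nilpotent operator on a space of dimension
$q^N$ has zero $q^N$th power, so $D$ is not nilpotent in $R/I$. Thus some
prime ideal of $R/I$ omits $D$. The quotient by this ideal is a finite
integral domain and so is a field $k$. If $a_i$ is the image of $x_i$ in $k$
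and $a=(a_1,\ldots,a_N)$ then $D(a)\neq0$. Taking $h=x_i$ in (\ref{frob})
shows that $\Phi^m(a)=(a_1^{q^m},\ldots,a_N^{q^m})$, and this equals $a$ for
$m=[k:\F_p]$.
\end{proof}

We recall that $F_r$ embeds in $PGL_2(\F_p((z)))$ for every prime $p$. Indeed
the map $x\mapsto zx$ of the projective line has one attracting and one
repelling fixed point. By ping-pong, high powers of this map and of a
conjugate with two other fixed points generate a copy of $F_2$, which
contains $F_r$.

\begin{prop}\label{rep}
Let $\theta$ be an injective endomorphism of $F_r$, let $w\in F_r$ be
non-trivial and let $p$ be a prime. Then there are a finite field $k$ of
characteristic $p$, a homomorphism $\rho:F_r\to PGL_2(k)$ and $m\geqslant1$
such that $\rho\theta^m=\rho$ and $\rho(w)\neq1$.
\end{prop}
\begin{proof}
Let $s_1,\ldots,s_r$ be a free basis and let $X=(X_1,\ldots,X_r)$ be a tuple
of $2\times2$ matrices whose $N=4r$ entries are independent variables over
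$\F_p$. For $v\in F_r$, form the matrix $M_v(X)$ from the reduced word for
$v$ by substituting $X_i$ for $s_i$ and the adjugate of $X_i$ for $s_i^{-1}$.
Its entries are polynomials. Set
\[\Phi(X)=\big(M_{\theta(s_1)}(X),\ldots,M_{\theta(s_r)}(X)\big),\qquad
D(X)=M_w(X)_{12}\prod_{i=1}^r\det X_i.\]
Over any field $K$ of characteristic $p$, a tuple $a\in GL_2(K)^r$ defines a
homomorphism $\rho_a:F_r\to PGL_2(K)$. The adjugate of an invertible matrix
is a non-zero multiple of its inverse, so $M_v(a)$ is invertible and
represents $\rho_a(v)$. It follows that
\begin{equation}\label{equiv}
\Phi(a)\in GL_2(K)^r\qquad\mbox{and}\qquad\rho_{\Phi(a)}=\rho_a\theta.
\end{equation}

Take a tuple $b$ over $\F_p((z))$ with $\rho_b$ injective. As $\theta$ is
injective, $\rho_b(\theta^N(w))$ is represented by a non-scalar matrix. After
conjugating $b$, we may assume that the second basis vector is not an
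eigenvector of this matrix, which is to say that its $(1,2)$ entry is
non-zero. Then $D(\Phi^N(b))\neq0$ by (\ref{equiv}), so $D\circ\Phi^N$ is not
the zero polynomial.

Lemma \ref{periodic} now provides a tuple $a$ over a finite field with
$\Phi^m(a)=a$ and $D(a)\neq0$. The second condition shows that the matrices
in $a$ are invertible and that $\rho_a(w)\neq1$. The first gives
$\rho_a\theta^m=\rho_a$ by (\ref{equiv}).
\end{proof}

A finite quotient which is not metabelian also appears in the last step of
\cite[Theorem 5.6]{bu}, and a link between metacyclic finite images and small
abelianisations appears in \cite[Section 4]{bu10} for certain 1-relator
groups. Our point is that such a quotient is all that one needs.

\begin{thm}\label{main}
Let $G=F_r*_\theta$, where $r\geqslant2$ and $\theta$ is any injective
endomorphism. Then there are a prime $p$ and a finite index subgroup $H$ of
$G$ with $d_p(H)\geqslant3$. Moreover $H_{\hat p}$ is not $p$-adic analytic
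and $G$ is not boundedly generated.
\end{thm}
\begin{proof}
Apply Proposition \ref{rep}, in any characteristic, to a non-trivial element
$w$ of the second derived subgroup $F_r''$. The finite group $Q=\rho(F_r)$ is
then not metabelian. Since $\rho\theta^m=\rho$, the rule
$t^{-mj}vt^{mj}\mapsto\rho(v)$ for $v\in F_r$ is a well defined homomorphism
on the union in (\ref{cover}), and it is invariant under conjugation by
$t^m$. Sending $t^m$ to a generator of $\Z$, we obtain a surjection
\[\langle F_r,t^m\rangle\longrightarrow Q\times\Z.\]
A finite group whose Sylow subgroups are all cyclic is metacyclic, by the
H\"older--Burnside--Zassenhaus theorem \cite[10.1.10]{ro}. So for some prime
$p$, the group $Q$ has a non-cyclic Sylow $p$-subgroup $S$. Like any
non-cyclic finite $p$-group, $S$ surjects to $C_p\times C_p$. The preimage
$H$ of $S\times\Z$ therefore has finite index in $G$ and surjects to $C_p^3$.
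Finally $G$ has a presentation with $r+1$ generators and $r$ relators, so
Lemma \ref{three} gives the remaining claims.
\end{proof}

Although it is not needed for Button's theorems, a different choice of $w$
lets us prescribe the prime. Thus ``pro-prime'' can be replaced by
``pro-$p$'' in Theorems \ref{intdef} and \ref{intrel}.

\begin{prop}
For $r\geqslant2$, every group $F_r*_\theta$ has rank 1 pro-$p$ behaviour.
\end{prop}
\begin{proof}
Let $p$ be any prime and $k$ a finite field of characteristic $p$. The group
$PGL_2(k)$ embeds in $PSL_2$ of the quadratic extension of $k$. So by
Dickson's theorem \cite[II.8.27]{hu}, each of its subgroups is metabelian or
is isomorphic to $S_4$, $A_5$, $PSL_2(\F_{p^j})$ or $PGL_2(\F_{p^j})$ for
some $j$. A subgroup not containing $C_p\times C_p$ is therefore metabelian
or of order dividing $e=120p(p^2-1)$. Apply Proposition \ref{rep} in
characteristic $p$ to $w=u^e$, where $1\neq u\in F_r''$. As $\rho(w)\neq1$,
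the image of $\rho$ has a subgroup $S\cong C_p\times C_p$, and we finish as
in Theorem \ref{main}.
\end{proof}

\section{Positive deficiency and bounded generation}

To apply Theorem \ref{main} we need the base in Proposition \ref{split} to be
free. For this we rely on the same results from the literature as \cite{bu}.

\begin{prop}\label{free}
Let $G=A*_\theta$ with $A$ finitely generated.\\
(i) (\cite[Theorem A]{bi}) If $G$ has deficiency 1 then its cohomological
dimension satisfies $\operatorname{cd}G\leqslant2$.\\
(ii) (\cite{ko}; see also the proof of \cite[Theorem 3.1]{bu10}) If $G$ has
deficiency 1 and $\theta(A)=A$ then $A$ is free.\\
(iii) (\cite[Corollary 2.5]{gmsw} and \cite{st}) If
$\operatorname{cd}G\leqslant2$ and $A$ is of type $FP_2$ then $A$ is free.
\end{prop}

In (iii), the first reference says that an $FP_2$ base with
$\operatorname{cd}A=2$ forces $\operatorname{cd}G=3$. The second says that
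finitely generated groups of cohomological dimension at most 1 are free.

\begin{thm}\label{posdef}
Let $G$ be a non-exceptional group of positive deficiency, other than $\Z$
and the groups $BS(1,n)$. Then $\dim Q_h(G)=\infty$ or $G=F_r*_\theta$ with
$r\geqslant2$. In the first case $G$ has rank 1 bounded cohomology behaviour
and in the second it has rank 1 pro-prime behaviour.
\end{thm}
\begin{proof}
The abelianisation of $G$ is infinite, so by Proposition \ref{split} we may
assume that $G=A*_\theta$ with $A$ finitely generated. The deficiency of $G$
is then exactly 1. For otherwise the index $m$ subgroup
$\langle A,t^m\rangle$ would have first Betti number at least $m+1$, by
Euler characteristic, whereas its number of generators is bounded
independently of $m$.

If $\theta(A)=A$ then $A$ is free by Proposition \ref{free} (ii). If not then
$A$ is of type $FP_2$, because $G$ is not exceptional, and so $A$ is free by
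(i) and (iii). Ranks 0 and 1 give $\Z$ and $BS(1,n)$, so the rank is at least
2 and Theorem \ref{main} applies.
\end{proof}

\begin{cor}\label{bgdef}
A non-exceptional group of positive deficiency is boundedly generated if and
only if it is $\Z$ or some $BS(1,n)$.
\end{cor}
\begin{proof}
Every element of $A*_\theta$ has the form $t^{-i}at^j$ with $a\in A$, so $\Z$
and $BS(1,n)$ are boundedly generated. Conversely suppose that
$G=\langle c_1\rangle\cdots\langle c_M\rangle$. A homogeneous quasimorphism
vanishing at $c_1,\ldots,c_M$ is bounded and hence zero, so
$\dim Q_h(G)\leqslant M$. By Theorem \ref{main}, $G$ is not of the form
$F_r*_\theta$ with $r\geqslant2$ either. Now apply Theorem \ref{posdef}.
\end{proof}

\section{Subgroups of 1-relator groups}

The same argument works for subgroups of 1-relator groups, given the
following known facts.

\begin{prop}\label{facts}
Let $G$ be a finitely generated 1-relator group.\\
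(i) (\cite{jl}) Every finitely generated subgroup of $G$ is finitely
presented.\\
(ii) (\cite{ly} and \cite{br,ho}) If $G$ is torsion free then
$\operatorname{cd}G\leqslant2$, and every non-trivial finitely generated
subgroup of $G$ surjects to $\Z$.\\
(iii) (\cite{ne} and \cite[Theorem 5]{ks}) If $G$ has torsion then it is word
hyperbolic, and each virtually cyclic subgroup of $G$ is cyclic or $C_2*C_2$.
\end{prop}

\begin{thm}\label{onerel}
Let $H$ be a finitely generated subgroup of a 1-relator group $G$, and
suppose that $H$ is not cyclic, $C_2*C_2$ or any $BS(1,n)$. Then
$\dim Q_h(H)=\infty$ or $H=F_r*_\theta$ with $r\geqslant2$. In the first case
$H$ has rank 1 bounded cohomology behaviour and in the second it has rank 1
pro-prime behaviour.
\end{thm}
\begin{proof}
By discarding a free factor we can take $G$ to be finitely generated. If $G$
has torsion then by Proposition \ref{facts} (iii), $H$ is a subgroup of a
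hyperbolic group and is not virtually cyclic. Any such subgroup has
$\dim Q_h(H)=\infty$, by \cite[Theorem 7]{bf} applied to its proper action on
the Cayley graph of $G$.

If $G$ is torsion free then $H$ is finitely presented, surjects to $\Z$ and
has $\operatorname{cd}H\leqslant2$. By Proposition \ref{split} we may assume
that $H=A*_\theta$ with $A$ finitely generated. Then $A$ is finitely
presented by Proposition \ref{facts} (i), and so is free by Proposition
\ref{free} (iii). Our hypothesis on $H$ excludes ranks 0 and 1, so Theorem
\ref{main} applies.
\end{proof}

\begin{cor}\label{bgrel}
A subgroup of a 1-relator group is boundedly generated if and only if it is
cyclic, $C_2*C_2$ or some $BS(1,n)$.
\end{cor}
\begin{proof}
The group $C_2*C_2=\Z\rtimes C_2$ is a product of two cyclic subgroups, and
any boundedly generated group is finitely generated. So the proof of
Corollary \ref{bgdef} goes through with Theorem \ref{onerel} in place of
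Theorem \ref{posdef}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bf} M.\,Bestvina and K.\,Fujiwara, {\it Bounded cohomology of
subgroups of mapping class groups}, Geom. Topol. 6 (2002), 69--89.

\bibitem{bi} R.\,Bieri, {\it Deficiency and the geometric invariants of a
group}, with an appendix by P.\,Schweitzer, J. Pure Appl. Algebra 208 (2007),
951--959.

\bibitem{bist} R.\,Bieri and R.\,Strebel, {\it Almost finitely presented
soluble groups}, Comment. Math. Helv. 53 (1978), 258--278.

\bibitem{bs05} A.\,Borisov and M.\,Sapir, {\it Polynomial maps over finite
fields and residual finiteness of mapping tori of group endomorphisms},
Invent. Math. 160 (2005), 341--356.

\bibitem{bs09} A.\,Borisov and M.\,Sapir, {\it Polynomial maps over $p$-adics
and residual properties of mapping tori of group endomorphisms}, Int. Math.
Res. Not. (2009), 3002--3015.

\bibitem{br} S.\,D.\,Brodski\u{\i}, {\it Equations over groups, and groups
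with one defining relation}, Siberian Math. J. 25 (1984), 235--251.

\bibitem{bu08} J.\,O.\,Button, {\it Large groups of deficiency 1}, Israel J.
Math. 167 (2008), 111--140.

\bibitem{bu10} J.\,O.\,Button, {\it Largeness of LERF and 1-relator groups},
Groups Geom. Dyn. 4 (2010), 709--738.

\bibitem{bu} J.\,O.\,Button, {\it Rank 1 phenomena for groups of positive
deficiency}, arXiv:2510.15469.

\bibitem{ddms} J.\,D.\,Dixon, M.\,P.\,F.\,du Sautoy, A.\,Mann and D.\,Segal,
{\it Analytic pro-$p$ groups}, second edition, Cambridge University Press,
1999.

\bibitem{flm} B.\,Farb, A.\,Lubotzky and Y.\,Minsky, {\it Rank-1 phenomena
for mapping class groups}, Duke Math. J. 106 (2001), 581--597.

\bibitem{fr} R.\,Frigerio, {\it Bounded cohomology of discrete groups},
American Mathematical Society, 2017.

\bibitem{fu} K.\,Fujiwara, {\it The second bounded cohomology of an
amalgamated free product of groups}, Trans. Amer. Math. Soc. 352 (2000),
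1113--1129.

\bibitem{gmsw} R.\,Geoghegan, M.\,L.\,Mihalik, M.\,Sapir and D.\,T.\,Wise,
{\it Ascending HNN extensions of finitely generated free groups are Hopfian},
Bull. London Math. Soc. 33 (2001), 292--298.

\bibitem{ho} J.\,Howie, {\it On locally indicable groups}, Math. Z. 180
(1982), 445--461.

\bibitem{hu} B.\,Huppert, {\it Endliche Gruppen I}, Springer, 1967.

\bibitem{jl} A.\,Jaikin-Zapirain and M.\,Linton, {\it On the coherence of
one-relator groups and their group algebras}, Ann. of Math. 201 (2025),
909--959.

\bibitem{ks} A.\,Karrass and D.\,Solitar, {\it Subgroups of HNN groups and
groups with one defining relation}, Canad. J. Math. 23 (1971), 627--643.

\bibitem{ko} D.\,H.\,Kochloukova, {\it Some Novikov rings that are von
Neumann finite and knot-like groups}, Comment. Math. Helv. 81 (2006),
931--943.

\bibitem{lo} L.\,Louder, {\it Scott complexity and adjoining roots to
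finitely generated groups}, Groups Geom. Dyn. 7 (2013), 451--474.

\bibitem{lu} A.\,Lubotzky, {\it Group presentation, $p$-adic analytic groups
and lattices in $SL_2(\mathbb{C})$}, Ann. of Math. 118 (1983), 115--130.

\bibitem{ly} R.\,C.\,Lyndon, {\it Cohomology theory of groups with a single
defining relation}, Ann. of Math. 52 (1950), 650--665.

\bibitem{mu} J.\,P.\,Mutanguha, {\it The dynamics and geometry of free group
endomorphisms}, Adv. Math. 384 (2021), 107714.

\bibitem{ne} B.\,B.\,Newman, {\it Some results on one-relator groups}, Bull.
Amer. Math. Soc. 74 (1968), 568--571.

\bibitem{nb} C.-F.\,Nyberg-Brodda, {\it SQ-universality and bounded
cohomology of subgroups of one-relator groups}, arXiv:2612.13546.

\bibitem{ro} D.\,J.\,S.\,Robinson, {\it A course in the theory of groups},
second edition, Springer, 1996.

\bibitem{sw} P.\,B.\,Shalen and P.\,Wagreich, {\it Growth rates,
$\Z_p$-homology, and volumes of hyperbolic 3-manifolds}, Trans. Amer. Math.
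Soc. 331 (1992), 895--917.

\bibitem{st} J.\,R.\,Stallings, {\it On torsion-free groups with infinitely
many ends}, Ann. of Math. 88 (1968), 312--334.

\end{thebibliography}

\end{document}
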